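# Complements, Besicovitch Sets, and the Radon Transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Radon-compatible space is the closure of the range of the Radon transform in a parent Banach space. Unser's theorem on these spaces provides projectors and concrete filtered Radon transforms, under the hypothesis that this closure is complemented. We determine when the hypothesis holds. For hyperplanes, we give a necessary and sufficient condition for all rotation-invariant function norms with polynomially bounded shifts, together with an explicit projector. A rearrangement-invariant parent fails the condition exactly when it is a proper subspace of $L_1$. We also show that the decomposition of the dual space needs no such hypothesis when the parent is invariant under translations and reflection. Finally, for $k$-planes in $\mathbb R^d$ with $1\le k\le d-2$, we use Besicovitch sets to prove that $L_2$ is the only rearrangement-invariant parent for which either the closed range or the null space of the back-projection is complemented.

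## 1 Introduction

The back-projection $\mathrm R^*$ turns a function $g$ on $\mathbb R\times\mathbb S^{d-1}$ into the superposition of ridges $x\mapsto\int g(\xi^{\mathsf T}x,\xi)\,d\xi$. It is the last step of tomographic reconstruction, and it underlies the analysis of infinitely wide shallow networks (Ongie et al., 2020; Parhi and Nowak, 2021). Because $\mathrm R^*$ has a large null space, such an analysis needs a rule that recovers one definite $g$ from $\mathrm R^*g$.

The main theorem of Unser (2023, Section 3) addresses this problem. One chooses a parent Banach space $\mathcal X$ on the Radon domain and lets $\mathcal X_{\rm Rad}$ be the closure in $\mathcal X$ of the Radon transforms of Schwartz functions. The first half of the theorem says that $\mathrm R^*$ is invertible on the dual of $\mathcal X_{\rm Rad}$, whose elements are cosets in $\mathcal X'$. The second half selects a member of each coset by means of a pair of adjoint projectors, but it assumes that $\mathcal X_{\rm Rad}$ is complemented in $\mathcal X$. Parhi and Unser (2024) carried the construction over to $k$-planes.

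To our knowledge, outside Hilbert spaces the assumption has been verified only in cases where $\mathcal X_{\rm Rad}$ is the whole even part of $\mathcal X$:

- $\mathcal X=C_0(\mathbb R\times\mathbb S^{d-1})$ (Neumayer and Unser, 2023; Unser, 2023);
- $\mathcal X=L_p(\mathbb R\times\mathbb S^{d-1})$ with $1<p<\infty$ (Parhi and Unser, 2024, case $k=d-1$).

The latter paper states the analogous result for every $k$. That statement needs correction when $k\le d-2$ (see Section 5.1).

Our contributions are the following.

- **A criterion for hyperplanes.** For a broad class of function norms, we describe $\mathcal X_{\rm Rad}$ by finitely many moment conditions and show that it is complemented if and only if one explicit inequality holds. If any bounded projector exists, then an explicit one does (Theorem 3).
- **Removal of the hypothesis on the dual side.** For hyperplanes and any parent that is invariant under translations and reflection, a bounded linear choice of representers exists, even if $\mathcal X_{\rm Rad}$ has no complement (Theorem 6).
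- **A rigidity theorem for all other $k$.** Among rearrangement-invariant and power-weighted Lebesgue parents, a projector exists on either side only in the Hilbert case (Theorem 11).

For rearrangement-invariant parents, which include $C_0$ and the spaces generated by Lebesgue, Lorentz, and Orlicz norms, the answer is complete in all dimensions.

| Property | $k=d-1$ | $1\le k\le d-2$ |
|---|---|---|
| $\mathrm R^*$ is injective on the $O(d-k)$-invariant part of $\mathcal X'$ | iff $\mathcal X\not\subset L_1$ | never |
| The null space of $\mathrm R^*$ is complemented in $\mathcal X'$ | always | iff $\mathcal X=L_2$ |
| $\mathcal X_{\rm Rad}$ is complemented in $\mathcal X$ | iff $\mathcal X\not\subset L_1$ or $\mathcal X=L_1$ | iff $\mathcal X=L_2$ |

Section 2 fixes the setting and lists the classical tools that we use. Section 3 treats hyperplanes, and Section 4 treats planes of higher codimension. Section 5 compares the results with the literature.

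## 2 Mathematical Preliminaries

### 2.1 Notations

Fix $1\le k\le d-1$ and put $m=d-k$. As in Parhi and Unser (2024), we write a $k$-plane as $\{x:Ax=t\}$, where
$$(t,A)\in\Xi=\mathbb R^m\times V,\qquad V=\{A\in\mathbb R^{m\times d}:AA^{\mathsf T}=I\}.$$
The manifold $V$ carries its invariant probability measure $\sigma$. The domain $\Xi$ carries $dt\,d\sigma$, and $|D|$ is the measure of $D\subset\Xi$. For $m=1$, we write $A=\xi^{\mathsf T}$, so that $\Xi=\mathbb R\times\mathbb S^{d-1}$.

The symbol $\psi\otimes a$ stands for $\psi(t)a(A)$. A hat denotes the unnormalized Fourier transform, taken in $t$ only for functions on $\Xi$. Spaces are real and are complexified when needed. Duality products are bilinear. The letters $c,C$ denote positive constants.

### 2.2 Radon Transform and Parent Spaces

The transform $\mathrm Rf(t,A)$ is the integral of $f$ over $\{Ax=t\}$. It maps $\mathcal S(\mathbb R^d)$ continuously into $\mathcal S(\Xi)$ and satisfies
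$$\widehat{\mathrm Rf}(\omega,A)=\hat f(A^{\mathsf T}\omega).\tag{1}$$
Its range is denoted by $\mathcal S_{\rm Rad}$ and its adjoint by $\mathrm R^*:\mathcal S'(\Xi)\to\mathcal S'(\mathbb R^d)$. Both $\mathcal S_{\rm Rad}$ and $\ker\mathrm R^*$ are invariant under

- the translations $\tau_x\phi(t,A)=\phi(t-Ax,A)$, $x\in\mathbb R^d$;
- the compact group $G=O(m)\times O(d)$, where $\kappa=(W,U)$ acts by $\kappa(t,A)=(Wt,WAU^{\mathsf T})$;
- the dilations $\phi\mapsto\phi(\cdot/r,\cdot)$, $r>0$.

The first two actions preserve the measure on $\Xi$.

A *parent space* is a Banach space with continuous embeddings $\mathcal S(\Xi)\subset\mathcal X\subset\mathcal S'(\Xi)$, the first one being dense. Then $\mathcal S(\Xi)\subset\mathcal X'\subset\mathcal S'(\Xi)$. Let $\mathcal X_{\rm Rad}$ be the closure of $\mathcal S_{\rm Rad}$ in $\mathcal X$. Its annihilator is
$$\mathcal N=\{g\in\mathcal X':\mathrm R^*g=0\}.$$
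We study two properties.

**(P)** $\mathcal X_{\rm Rad}$ is complemented in $\mathcal X$.

**(D)** $\mathcal N$ is complemented in $\mathcal X'$.

Property (P) is Unser's hypothesis. Property (D) says that $\mathrm R^*$ has a bounded linear right inverse on $\mathrm R^*(\mathcal X')$, equipped with the quotient norm. Taking adjoints shows that (P) implies (D), and that the two are equivalent when $\mathcal X$ is reflexive.

### 2.3 Function Norms

A *function norm* is a norm $\|\cdot\|$ on the measurable functions on $\Xi$, with values in $[0,\infty]$, that is monotone in $|f|$ and has the Fatou property. We also require that indicators of compact sets have finite norm and that $\int_K|f|\le C_K\|f\|$ for compact $K$.

The associate norm is $\|g\|_\times=\sup\{\int|fg|:\|f\|\le1\}$. By the Lorentz–Luxemburg theorem, its own associate is $\|\cdot\|$. In particular, Minkowski's integral inequality holds.

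**Definition 1.** A function norm is *admissible* if it is $G$-invariant and if, for some $L\ge0$,
$$\|f(\cdot-s,\cdot)\|\le C(1+|s|)^L\|f\|,\qquad s\in\mathbb R^m.$$
The space that it *generates* is the closure $\mathcal X$ of $\mathcal S(\Xi)$ in this norm.

The function $(1+|t|)^{-L-m-1}$ has finite norm and finite associate norm. Hence $\mathcal X$ is a parent space and is also the closure of $C_c(\Xi)$. It is therefore a Banach lattice, and it is stable under multiplication by bounded continuous functions.

We write $L_{p,\alpha}$ for the space generated by $\|(1+|t|)^\alpha f\|_{L_p}$, where $1\le p\le\infty$ and $\alpha\in\mathbb R$. For $p=\infty$, this is a weighted $C_0$ space, whose dual consists of measures.

A function norm is *rearrangement-invariant* (r.i.) if it depends only on the distribution function of $|f|$. Such a norm is admissible, and its associate is r.i. Let $\Phi(s)$ be the norm of the indicator of a set of measure $s$. Then $\Phi$ is nondecreasing, $\Phi(s)/s$ is nonincreasing, and $\Phi(s)\Phi_\times(s)=s$. Moreover, replacing a function by its means over finitely many disjoint sets of finite measure, and by zero elsewhere, does not increase its norm (Bennett and Sharpley, 1988, Chapter 2).

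### 2.4 Classical Tools

**(T1)** There is a translation-invariant mean, written $\operatorname{Mean}_x$, on the bounded functions on $\mathbb R^d$. A bounded function with values in a dual space has a weak* mean. A function with values in a weakly compact convex set has a weak mean, which lies in that set.

**(T2)** Every bounded operator from a space $C(K)$, $K$ compact, into an $L_1$ space is weakly compact (Dunford and Schwartz, 1958, Theorem VI.7.6). By the Dunford–Pettis criterion, the relative weak compactness of a subset of $L_1$ depends only on the moduli of its members. The closed convex hull of such a subset is weakly compact.

**(T3)** A bounded operator $T$ on a Banach lattice satisfies Krivine's inequality (Lindenstrauss and Tzafriri, 1979, Theorem 1.f.14): with a universal constant $C$,
$$\Big\|\Big(\sum_j|Tf_j|^2\Big)^{1/2}\Big\|\le C\|T\|\,\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|.$$

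## 3 Complements for the Hyperplane Transform

In this section, $m=1$. The words even and odd refer to the reflection $(t,\xi)\mapsto(-t,-\xi)$, and $\mathrm P_{\rm even}$ extracts the even part. We write
$$\mu_j\phi(\xi)=\int_{\mathbb R}t^j\phi(t,\xi)\,dt,$$
and we let $\mathcal H_j$ be the space of restrictions to the sphere of homogeneous polynomials of degree $j$. The classical range theorem (Ludwig, 1966; Helgason, 2011) reads
$$\mathcal S_{\rm Rad}=\{\phi\in\mathcal S(\Xi)\text{ even}:\ \mu_j\phi\in\mathcal H_j\text{ for all }j\ge0\}.\tag{2}$$

### 3.1 Null Space of the Back-Projection

Odd distributions are annihilated by $\mathrm R^*$. The description of the even null space is essentially known (compare Ludwig, 1966; Hertle, 1984; Estrada and Rubin, 2016). We prove the form that we need.

**Lemma 2.** *An even $g\in\mathcal S'(\Xi)$ satisfies $\mathrm R^*g=0$ if and only if it is a finite sum $g=\sum_{j=0}^nt^j\otimes a_j$, where each $a_j$ is a distribution on the sphere that annihilates $\mathcal H_j$.*

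**Proof.** Let $\mathrm R^*g=0$. If $\hat\phi$ vanishes near $\omega=0$, then $\mathrm P_{\rm even}\phi\in\mathcal S_{\rm Rad}$ by (2), so $\langle g,\phi\rangle=0$. Thus $\hat g$ is supported in the compact set $\{0\}\times\mathbb S^{d-1}$. If $n$ is its order, then $\omega^{n+1}\hat g=0$, so $g$ is a polynomial in $t$.

For any such polynomial, $\mathrm R^*g(x)=\sum_j\langle a_j,(\xi^{\mathsf T}x)^j\rangle$. The $j$th term is homogeneous of degree $j$ in $x$, and the functions $(\xi^{\mathsf T}x)^j$ span $\mathcal H_j$. Both implications follow. ∎

### 3.2 A Necessary and Sufficient Condition

Let $\mathcal X$ be generated by an admissible norm. Its *moment index* $n_0$ is the largest integer $j\ge0$ such that $\mathcal X\subset L_{1,j}$, with $n_0=-1$ if $\mathcal X\not\subset L_1$. These inclusions are continuous by the closed-graph theorem. Shifting a fixed test function shows that $n_0\le L$.

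Let $\chi$ be the indicator of $[-1,1]$. Choose $\psi_0,\dots,\psi_{n_0}\in C_c^\infty(-1,1)$ such that $\psi_j$ has the parity of $j$ and $\int t^i\psi_j\,dt=\delta_{ij}$ for $0\le i,j\le n_0$. Let $\Pi_j$ be the orthogonal projector of $L_2(\mathbb S^{d-1})$ onto $\mathcal H_j$. It has finite rank and extends to $L_1(\mathbb S^{d-1})$.

**Theorem 3 (Complementation Criterion).** *Let $k=d-1$ and let $\mathcal X$ be generated by an admissible norm.*

1. *The Radon-compatible space is*
$$\mathcal X_{\rm Rad}=\{\phi\in\mathcal X\text{ even}:\ \mu_j\phi\in\mathcal H_j\text{ for }0\le j\le n_0\}.\tag{3}$$
*The operator $\mathrm R^*$ is injective on the even part of $\mathcal X'$ if and only if $n_0=-1$.*

2. *Property (P) holds if and only if $n_0=-1$ or*
$$\Big\|\chi\otimes\int_{\mathbb R}(1+|s|)^{n_0}|\phi(s,\cdot)|\,ds\Big\|\le C\|\phi\|\qquad\text{for all }\phi\in C_c(\Xi).\tag{4}$$

3. *Whenever (P) holds, a bounded projector onto $\mathcal X_{\rm Rad}$ is given by*
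$$\mathrm P_{\rm Rad}\phi=\mathrm P_{\rm even}\phi-\sum_{j=0}^{n_0}\psi_j\otimes(\mathrm{Id}-\Pi_j)\,\mu_j\mathrm P_{\rm even}\phi.\tag{5}$$

**Proof.** *Item 1.* For $j\le n_0$, the map $\mu_j:\mathcal X\to L_1(\mathbb S^{d-1})$ is continuous. Hence (2) gives the inclusion "$\subset$" in (3). For the converse, let $\phi$ belong to the right-hand side. By the Hahn–Banach theorem, it suffices to prove that $\langle g,\phi\rangle=0$ for every even $g\in\mathcal N$.

The action of $O(d)$ on $\mathcal X$ is strongly continuous. Thus $g$ is a weak* limit of averages of its rotates against smooth densities on $O(d)$. These averages are even and belong to $\mathcal N$. We may therefore assume that the coefficients $a_0,\dots,a_n$ of Lemma 2 are smooth, with $a_n\ne0$.

Let $f\in C_c(\Xi)$. Testing $g$ against $|f|g/(|g|+\varepsilon)$ and letting $\varepsilon\to0$ gives $\int|g||f|\le\|g\|_{\mathcal X'}\|f\|$. We apply this to the rotates of $f$ and average, which gives
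$$\int_\Xi w(t)|f|\le\|g\|_{\mathcal X'}\|f\|,\qquad w(t)=\int|g(t,\xi)|\,d\sigma(\xi).$$
Since $w(t)\ge c|t|^n$ for large $|t|$, we have $n\le n_0$. By density, $\langle g,\phi\rangle=\sum_{j\le n}\int a_j\,\mu_j\phi\,d\sigma$, and each term is zero. This proves (3).

If $n_0=-1$, then $\mathcal X_{\rm Rad}$ is the even part of $\mathcal X$, which gives injectivity. If $n_0\ge0$, then $1\otimes a\in\mathcal N$ for every smooth even $a$ of mean zero.

*Sufficiency in Item 2.* The case $n_0=-1$ is clear. If (4) holds, then each map $\phi\mapsto\psi_j\otimes\mu_j\phi$ is bounded on $\mathcal X$, and so is (5). The function $\mathrm P_{\rm Rad}\phi$ is even, and its $j$th moment is $\Pi_j\mu_j\mathrm P_{\rm even}\phi\in\mathcal H_j$. By (3), $\mathrm P_{\rm Rad}$ maps into $\mathcal X_{\rm Rad}$ and fixes that space. Item 3 will therefore follow once (4) is shown to be necessary.

*Necessity, first step: removal of the parity.* Assume (P) and $n_0\ge0$. Put
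$$\mathcal X_0=\{\phi\in\mathcal X:\mu_j\phi=0\text{ for }j\le n_0\}.$$
By (3), the even part of $\mathcal X_0$ is closed and has finite codimension in $\mathcal X_{\rm Rad}$. It is thus the range of a bounded projector $P_0$ on $\mathcal X$. Set
$$T_0=(\mathrm{Id}-P_0)\mathrm P_{\rm even},\qquad T\phi=T_0\phi+\sum_{i=1}^d\xi_i\,T_0(\xi_i\phi).$$
Multiplication by $\xi_i$ preserves $\mathcal X_0$ and exchanges even and odd functions, and $\sum_i\xi_i^2=1$. It follows that $T$ is a bounded operator $\mathcal X\to L_{1,n_0}$ with
$$\|T\phi\|\le C\|\phi\|,\qquad\mu_jT\phi=\mu_j\phi\quad(j\le n_0),\qquad T|_{\mathcal X_0}=0.\tag{6}$$

*Second step: averaging.* Let $e_v(\xi)=\exp(\mathrm i\,v^{\mathsf T}\xi)$ for $v\in\mathbb R^d$. For fixed $\phi\in\mathcal X$, apply (T2) to the operator $a\mapsto T(a\phi)$ from $C(\mathbb S^{d-1})$ to $L_{1,n_0}$. It shows that the functions $e_{-v}T(e_v\phi)$ have a weakly compact closed convex hull in $L_{1,n_0}$. By (T1), we may define
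$$T_1\phi=\operatorname{Mean}_v\,e_{-v}T(e_v\phi)\in L_{1,n_0}.$$
By the Fatou property, the sets $\{f\in L_{1,n_0}:\|f\|\le r\}$ are closed in $L_{1,n_0}$. They are also convex. Hence $T_1$ is a bounded operator $\mathcal X\to L_{1,n_0}$ that still satisfies (6).

The invariance of the mean gives $T_1(e_v\phi)=e_vT_1\phi$. By the Stone–Weierstrass theorem, $T_1$ commutes with multiplication by every $a\in C(\mathbb S^{d-1})$. Next, put
$$T_2\phi=\int_{O(d)}U^{-1}T_1(U\phi)\,dU,$$
a Bochner integral in $L_{1,n_0}$. The operator $T_2$ keeps all the properties of $T_1$ just listed, and it also commutes with rotations.

*Third step: extraction of the moments.* By rotation invariance, $T_2(\psi_j\otimes1)=h_j\otimes1$ for some function $h_j$ on $\mathbb R$. For $\phi\in C_c(\Xi)$, the difference $\phi-\sum_j\psi_j\otimes\mu_j\phi$ lies in $\mathcal X_0$. Therefore
$$T_2\phi=\sum_{j=0}^{n_0}h_j\otimes\mu_j\phi.$$
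By (6), $\int t^ih_j\,dt=\delta_{ij}$, so the $h_j$ are linearly independent. We can thus choose $r>0$ and continuous functions $\theta_i$ supported in $[-r,r]$ with $\int\theta_ih_j\,dt=\delta_{ij}$. Then $\mu_j\phi=\int\theta_j\,T_2\phi\,dt$, and
$$\chi(t)\,|\mu_j\phi(\xi)|\le C\int_{-r-1}^{r+1}|T_2\phi(t-s,\xi)|\,ds.$$
Minkowski's inequality, admissibility, and (6) now give
$$\|\chi\otimes\mu_j\phi\|\le C\|\phi\|,\qquad j\le n_0.\tag{7}$$
Finally, let $\varsigma(t)=\max(-1,\min(t,1))$. We have $(1+|t|)^{n_0}\le2^{n_0}(1+t^{n_0}\varsigma(t)^{n_0})$. Applying (7) to $|\phi|$ with $j=0$, and to $\varsigma^{n_0}|\phi|$ with $j=n_0$, yields (4). ∎

### 3.3 Lebesgue and Rearrangement-Invariant Parents

**Corollary 4 (Weighted Lebesgue Spaces).** *For $k=d-1$, Property (P) holds in every $L_{p,\alpha}$ with $1\le p\le\infty$ and $\alpha\in\mathbb R$. The moment conditions in (3) are those with $0\le j<\alpha-1+1/p$ if $p>1$, and those with $0\le j\le\alpha$ if $p=1$.*

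**Proof.** The inclusion $L_{p,\alpha}\subset L_{1,j}$ is equivalent to $(1+|t|)^{j-\alpha}\in L_{p'}(\mathbb R)$, where $1/p+1/p'=1$. This identifies $n_0$. Hölder's inequality in $s$ gives (4). ∎

In particular, $\mathrm R^*$ is injective on the even measures $\nu$ with $\int(1+|t|)^{-\alpha}d|\nu|<\infty$ exactly when $\alpha\le1$.

**Corollary 5 (Rearrangement-Invariant Spaces).** *Let $k=d-1$ and let $\mathcal X$ be generated by an r.i. norm. Then (P) fails if and only if $\mathcal X\subsetneq L_1$.*

**Proof.** By Theorem 3 and Corollary 4, (P) holds if $\mathcal X\not\subset L_1$ or $\mathcal X=L_1$. Suppose that $\mathcal X\subset L_1$ and that (4) holds. For small $\varepsilon>0$, choose a continuous $a:\mathbb S^{d-1}\to[0,1]$ that equals $1$ on a set of measure $\varepsilon$ and vanishes outside a set of measure $2\varepsilon$. The functions
$$\phi_{r,\varepsilon}(t,\xi)=r^{-1}(1-|t|/r)_+\,a(\xi)\tag{8}$$
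satisfy $\mu_0\phi_{r,\varepsilon}=a$. For $r=1/\varepsilon$, Inequality (4) gives $\Phi(2\varepsilon)\le C\varepsilon\,\Phi(4)$. Hence $\Phi(s)\le Cs$ for all $s$. It follows that $\|f\|\le C\|f\|_{L_1}$, first for simple functions and then for all $f$ by the Fatou property. Thus $\mathcal X=L_1$. ∎

For example, (P) holds in $L_1$ and in $L_2$, but it fails in $L_1\cap L_2$.

### 3.4 Concrete Representers without a Complement

The next result makes no lattice assumption.

**Theorem 6 (Dual Decomposition).** *Let $k=d-1$ and let $\mathcal X$ be any parent space on which $\mathrm P_{\rm even}$ is bounded and $\sup_x\|\tau_x\|<\infty$. Then there is a bounded projector $Q$ on $\mathcal X'$ that has kernel $\mathcal N$ and commutes with translations. Consequently, $\mathcal X'=Q(\mathcal X')\oplus\mathcal N$, and $\mathrm R^*$ is an isomorphism from $Q(\mathcal X')$ onto $\mathrm R^*(\mathcal X')$.*

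**Proof.** The weak* mean $\Theta g=\operatorname{Mean}_x\tau_x\mathrm P_{\rm even}g$ defines a bounded projector onto the space $\mathcal W$ of even, translation-invariant elements of $\mathcal X'$. It satisfies $\Theta\tau_x=\tau_x\Theta=\Theta$. An element $g\in\mathcal W$ has $\xi_i\partial_tg=0$ for all $i$. Hence $\partial_tg=0$, and $g$ has the form $1\otimes a$.

Now let $g=\sum_{j\le n}t^j\otimes a_j$ be an even element of $\mathcal N$, with $n\ge1$. As $r\to\infty$, the distributions $r^{-n}\tau_{rx}g$ tend to $0$ in $\mathcal X'$ and to $1\otimes(-\xi^{\mathsf T}x)^na_n$ in $\mathcal S'(\Xi)$. Since $x$ is arbitrary, $a_n=0$. By Lemma 2, the even part of $\mathcal N$ is therefore
$$\{1\otimes a\in\mathcal W:\langle a,1\rangle=0\}.$$
This is a closed subspace of $\mathcal W$ of codimension at most one. Let $\Pi$ be a bounded projector of $\mathcal W$ onto it. Then $(\mathrm{Id}-\mathrm P_{\rm even})+\Pi\Theta$ is a projector onto $\mathcal N$ that commutes with translations. We take $Q=\mathrm P_{\rm even}-\Pi\Theta$. ∎

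The uniform bound on translations cannot be relaxed to a polynomial bound. Indeed, the admissible norm $\|(1+|t|)\phi\|_{L_2}+\|\phi\|_{L_4}$ generates a reflexive space with $n_0\ge0$. For the functions (8) with $r\ge1$, Inequality (4) would give
$$\varepsilon^{1/4}\le C\big(r^{1/2}\varepsilon^{1/2}+r^{-3/4}\varepsilon^{1/4}\big).$$
This is false if one first takes $r$ large and then $\varepsilon$ small. Both (P) and (D) fail in this space.

## 4 Planes of Higher Codimension

We now assume that $1\le k\le d-2$, so that $m\ge2$. We first show that any projector would force a square-function estimate for one canonical operator. We then test this estimate on translates of a single function, arranged along a Besicovitch family of lines.

### 4.1 The Canonical Projector

Let $\Omega=(\mathbb R^m\setminus\{0\})\times V$ and define $q:\Omega\to\mathbb R^d\setminus\{0\}$ by $q(\omega,A)=A^{\mathsf T}\omega$. Then $|q(\omega,A)|=|\omega|$, and $q(\kappa\zeta)=Uq(\zeta)$ for $\kappa=(W,U)\in G$ and $\zeta\in\Omega$. The group $G$ is transitive on each set $\{|\omega|=r\}\times V$. It follows that $q$ is a submersion and that the stabilizer of $\eta$ in $G$ is transitive on the compact fiber $q^{-1}(\eta)$.

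For $F\in C^\infty(\Omega)$, let $\mathrm EF(\eta)$ be the mean of $F$ over this fiber with respect to its invariant probability measure. It depends smoothly on $\eta$. Replacing $\kappa$ by $\kappa\kappa_0$ and averaging over the stabilizer elements $\kappa_0$ of $q(\zeta)$, we obtain
$$\int_GF(\kappa\zeta)\,h(q(\kappa\zeta))\,d\kappa=\int_G(h\,\mathrm EF)(q(\kappa\zeta))\,d\kappa\tag{9}$$
for continuous $h$. In view of (1) and Parseval's formula, this implies that
$$g\in\mathcal S(\Xi),\quad\mathrm E\hat g=0\quad\Longrightarrow\quad\mathrm R^*g=0.\tag{10}$$

On $\mathcal D=\{\phi:\hat\phi\in C_c^\infty(\Omega)\}$, define $\mathrm P$ by
$$\widehat{\mathrm P\phi}=(\mathrm E\hat\phi)\circ q.$$
By (1) and (10), $\mathrm P\phi\in\mathcal D\cap\mathcal S_{\rm Rad}$ and $\mathrm R^*(\phi-\mathrm P\phi)=0$. Thus $\mathrm P$ is the restriction to $\mathcal D$ of the orthogonal projector of $L_2(\Xi)$ onto the closure of $\mathcal S_{\rm Rad}$. In particular, it is real and symmetric, and it commutes with translations and dilations.

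**Proposition 7 (Failure of Injectivity).** *There is a nonzero $O(m)$-invariant $g\in\mathcal S(\Xi)$ with $\mathrm R^*g=0$. It belongs to the dual of every parent space.*

**Proof.** The mean of $A^{\mathsf T}A$ over $q^{-1}(\eta)$ is a symmetric matrix that fixes $\eta$, has trace $m$, and commutes with the orthogonal maps that fix $\eta$. It therefore acts on $\eta^\perp$ as the scalar $(m-1)/(d-1)$, and its $(1,2)$ entry is $k\eta_1\eta_2/((d-1)|\eta|^2)$. Hence (10) applies to
$$\hat g(\omega,A)=\Big((d-1)|\omega|^2(A^{\mathsf T}A)_{12}-k\,(A^{\mathsf T}\omega)_1(A^{\mathsf T}\omega)_2\Big)e^{-|\omega|^2}.$$
This function is $O(m)$-invariant and equals $-k\,\omega_1\omega_2e^{-|\omega|^2}$ at $A=[I\,|\,0]$. ∎

### 4.2 From an Arbitrary Projector to a Square-Function Estimate

If $Q$ is a bounded projector on $\mathcal X'$ with kernel $\mathcal N$, then the bilinear form $B(g,\phi)=\langle Qg,\phi\rangle$ on $\mathcal S(\Xi)\times\mathcal S(\Xi)$ satisfies
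$$B(g,\phi)=0\ \text{ if }\mathrm R^*g=0,\qquad B(g,\phi)=\langle g,\phi\rangle\ \text{ if }\phi\in\mathcal S_{\rm Rad}.\tag{11}$$

**Lemma 8.** *Let $\|\cdot\|$ be an r.i. norm. Suppose that some bilinear form satisfies (11) and $|B(g,\phi)|\le C\|g\|_\times\|\phi\|$. Then, for all finite families in $\mathcal D$,*
$$\Big\|\Big(\sum_j|\mathrm P\phi_j|^2\Big)^{1/2}\Big\|\le C\,\Big\|\Big(\sum_j|\phi_j|^2\Big)^{1/2}\Big\|.\tag{12}$$
*The same inequality holds for $\|\cdot\|_\times$.*

**Proof.** *Averaging.* Replace $B$ by $\operatorname{Mean}_xB(\tau_xg,\tau_x\phi)$, and then average the result over $G$. The bound and (11) are preserved. Since $G$ normalizes the translations, the new form is invariant under both groups.

*Identification of the averaged form.* By the Schwartz kernel theorem, there is a distribution $\beta$ on $\Omega\times\Omega$ with $B(g,\phi)=\beta(\hat g\otimes\hat\phi)$ for $g,\phi\in\mathcal D$. Put $s(\zeta,\zeta')=q(\zeta)+q(\zeta')$. Translation invariance means that $e^{-\mathrm ix^{\mathsf T}s}\beta=\beta$ for all $x$. Hence $s_i\beta=0$ for $i=1,\dots,d$.

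The map $s$ is a submersion. By Taylor's formula and a partition of unity, every test function that vanishes on $\{s=0\}$ has the form $\sum_is_iF_i$ with test functions $F_i$. Such a function is therefore annihilated by $\beta$.

Suppose that $g,\phi\in\mathcal D$ satisfy $\mathrm Pg=g$ and $\mathrm P\phi=0$, and write $\hat g=h\circ q$. By $G$-invariance, $B(g,\phi)=\beta(F)$, where
$$F(\zeta,\zeta')=\int_G\hat g(\kappa\zeta)\,\hat\phi(\kappa\zeta')\,d\kappa.$$
On $\{s=0\}$, we have $\hat g(\kappa\zeta)=h(-q(\kappa\zeta'))$. Since $\mathrm E\hat\phi=0$, Formula (9) shows that $F$ vanishes there. Thus $B(g,\phi)=0$. For arbitrary $g,\phi\in\mathcal D$, this and (11) give
$$B(g,\phi)=B(\mathrm Pg,\phi)=B(\mathrm Pg,\mathrm P\phi)=\langle\mathrm Pg,\mathrm P\phi\rangle=\langle g,\mathrm P\phi\rangle.\tag{13}$$

*Extension to the lattice.* Choose a real radial $\hat\gamma\in C_c^\infty(\mathbb R^d)$ that equals $1$ near the origin. For $r>1$, set
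$$\hat\lambda_r(\eta)=\hat\gamma(\eta/r)-\hat\gamma(r\eta),\qquad\Lambda_r\phi=\int_{\mathbb R^d}\lambda_r(x)\,\tau_x\phi\,dx.$$
The operator $\Lambda_r$ is symmetric and multiplies $\hat\phi$ by $\hat\lambda_r\circ q$. It maps $\mathcal S(\Xi)$ into $\mathcal D$, and its norm is at most $2\|\gamma\|_{L_1}$ for every r.i. norm. By (13), the real symmetric operator $T_r=\Lambda_r\mathrm P\Lambda_r$ satisfies
$$|\langle g,T_r\phi\rangle|\le C\|g\|_\times\|\phi\|,\qquad g,\phi\in\mathcal S(\Xi),$$
uniformly in $r$.

Either norm of a Schwartz function can be computed by pairing it with test functions from the unit ball of the other norm. To see this, truncate a measurable competitor and mollify it over the group $\mathbb R^d\rtimes G$, which acts transitively on $\Xi$ and preserves both norms. Hence $T_r$ is uniformly bounded for both norms, and it extends to the two Banach lattices that they generate.

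We now apply (T3) to the real and imaginary parts of the $\phi_j$. This proves (12), since $T_r\phi_j=\mathrm P\phi_j$ for large $r$. ∎

### 4.3 Compression by a Besicovitch Family

For $n\ge1$, let $\delta=2^{-n}$. For $\epsilon\in\{0,1\}^n$, consider the line
$$\ell_\epsilon(x)=\sum_{i=1}^n\epsilon_i2^{-i}\Big(x-\frac in\Big)=s_\epsilon x+b_\epsilon,\qquad s_\epsilon\in[0,1],\quad b_\epsilon\in[-1,0].$$
On $[0,1]\times\mathbb R$, let $u_n(x,y)$ be the number of $\epsilon$ with $0\le y-\ell_\epsilon(x)\le\delta$. The following classical estimates are proved in Appendix A.

**Lemma 9.** *For each $x\ge2$, the numbers $\ell_\epsilon(x)$ are $\delta$-separated. The set $\{u_n>0\}$ has area at most $5/n$, and $\int u_n^{1/2}\ge(3n)^{-1/2}$.*

We transplant this family to the Radon domain.

**Lemma 10.** *There are constants $c,C$ and a compact set $\Gamma\subset V$, on which $Ae_1\ne0$, with the following property. For every $n\ge1$, there are a finite family $(\phi_j)$ in $\mathcal D$ and a function $w_n\ge0$, supported in $\{|t|\le C\}\times\Gamma$, such that*
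$$\Big(\sum_j|\phi_j|^2\Big)^{1/2}\le C(1+|t|)^{-m-1}\mathbf 1_\Gamma(A),\qquad\Big(\sum_j|\mathrm P\phi_j|^2\Big)^{1/2}\ge w_n,\tag{14}$$
$$|\{w_n>0\}|\le C/n,\qquad\int_\Xi w_n\ge c\,n^{-1/2}.\tag{15}$$

Here and below, $e_i$ denotes a standard basis vector.

**Proof.** *Coordinates.* Write $A=[A'\,|\,A'']$ with $A'$ square. Where $A'$ is invertible, put
$$M=A'^{-1}A''\in\mathbb R^{m\times k},\qquad z=A'^{-1}t\in\mathbb R^m.$$
Then $A'=W(I+MM^{\mathsf T})^{-1/2}$ with $W\in O(m)$. Thus $(z,M,W)$ parameterizes an open subset of $\Xi$, and the measure has a smooth positive density in these variables.

Let $\Gamma$ be the compact set on which all $|M_{il}|\le4$. On $\Gamma$, we have $Ae_1\ne0$ and $|t|\le|z|\le C|t|$. The row space of $A$ is $\{(v,M^{\mathsf T}v):v\in\mathbb R^m\}$. The translation by $(x',x'')\in\mathbb R^m\times\mathbb R^k$ shifts $z$ by $x'+Mx''$.

*A function that $\mathrm P$ spreads to other directions.* Choose a smooth $\vartheta\ge0$ on $V$ that is supported in $\Gamma\cap\{M_{11}\ge2\}$ and is positive whenever $M_{11}=3$ and the other entries of $M$ lie in $[0,1]$. We regard $\vartheta$ as a function on $\Omega$. Let
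$$K=\{(e_2,b):b\in[0,1]^k\}\subset\mathbb R^m\times\mathbb R^k.$$
The vector $(e_2,b)$ lies in the row space of $A$ exactly when the second row of $M$ is $b^{\mathsf T}$. This condition leaves $M_{11}$ free, which is where $m\ge2$ is used. Hence $\mathrm E\vartheta>0$ on $K$.

Choose a smooth $\hat f\ge0$ that is positive on $K$ and compactly supported in $\{\mathrm E\vartheta>0\}$. Define $\phi\in\mathcal D$ by
$$\hat\phi(\omega,A)=\vartheta(A)\,\frac{\hat f}{\mathrm E\vartheta}(A^{\mathsf T}\omega).$$
Then $\mathrm P\phi=\mathrm Rf$. If $M\in[0,1]^{m\times k}$, the row space of $A$ meets $K$, so
$$\mathrm P\phi(0,A)=(2\pi)^{-m}\int\hat f(A^{\mathsf T}\omega)\,d\omega>0.$$
By compactness, we may dilate $\phi$ and multiply it by a constant so that
$$|\mathrm P\phi|\ge1\quad\text{whenever }z\in[0,1]^m\text{ and }M\in[0,1]^{m\times k}.\tag{16}$$
The function $\phi$ itself still vanishes unless $A\in\Gamma$ and $M_{11}\ge2$.

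*Translates.* Let $j=(\epsilon,y)$, where $\epsilon\in\{0,1\}^n$ and $y\in\delta\mathbb Z^{m-1}\cap[-1,1]^{m-1}$. Let $\phi_j$ be the translate of $\phi(\cdot/\delta,\cdot)$ by the vector with $x'=(b_\epsilon,y)$ and $x''=s_\epsilon e_1$. In the variable $z$, it is centered at
$$c_j(M)=\big(\ell_\epsilon(M_{11}),\ y+s_\epsilon(M_{21},\dots,M_{m1})\big).$$
For $A\in\Gamma$ with $M_{11}\ge2$, these centers are bounded, and they are $\delta$-separated by Lemma 9. The rapid decay of $\phi$ gives
$$|\phi_j|^2\le C\Big(1+\frac{|z-c_j|}{\delta}\Big)^{-3m-3}\le C(1+|z|)^{-2m-2}\Big(1+\frac{|z-c_j|}{\delta}\Big)^{-m-1}.$$
By separation, the last factors have a uniformly bounded sum. This proves the first inequality in (14).

Now let $M\in[0,1]^{m\times k}$ and $z_2,\dots,z_m\in[0,1]$. For each $\epsilon$ counted by $u_n(M_{11},z_1)$, there is a $y$ for which $z-c_j\in[0,\delta]^m$. By (16), and because $\mathrm P$ commutes with translations and dilations,
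$$\sum_j|\mathrm P\phi_j|^2\ge u_n(M_{11},z_1).$$
Let $w_n=u_n(M_{11},z_1)^{1/2}$ on this region and $w_n=0$ elsewhere. Its support lies in a fixed compact set, on which the density of the measure is bounded above and below. Hence (15) follows from Lemma 9. ∎

### 4.4 Rigidity

**Theorem 11 (Only Hilbert Parents Admit Projectors).** *Let $1\le k\le d-2$.*

1. *If $\mathcal X$ is generated by an r.i. norm, then each of (P) and (D) holds if and only if this norm is equivalent to the $L_2$ norm.*
2. *If $\mathcal X=L_{p,\alpha}$ with $1\le p\le\infty$ and $\alpha\in\mathbb R$, then each of (P) and (D) holds if and only if $p=2$.*

**Proof.** Hilbert spaces satisfy (P), and (P) implies (D). We therefore assume (D).

*Item 1.* Lemma 8 applies. Let $f=\sum_{i=1}^Ja_i\mathbf 1_{D_i}$, where $a_i>0$, the sets $D_i$ are disjoint, $|D_i|=r_i^m>0$, and $\|f\|_{L_2}=1$. We claim that
$$H\,\Phi(H^{-2})\le C\|f\|\qquad\text{for all }H\ge\max_ia_i,\tag{17}$$
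with $C$ independent of $f$ and $H$. The idea is to compress every level of $f$ to the common height $H$.

Put $n_i=\lceil H^2/a_i^2\rceil$, so that $n_i\le2H^2/a_i^2$. For each $i$, take the family of Lemma 10 with $n=n_i$ and replace each member $\phi_j$ by
$$a_i\,\phi_j\big((t-i\rho Ae_1)/r_i,\ A\big),$$
where $\rho$ is a large parameter. Let $S_{\rm in}$ be the square function of the union of these families, and let $S_{\rm out}$ be the square function of its image under $\mathrm P$.

By (14),
$$S_{\rm in}\le C\sum_{l\ge0}2^{-l(m+1)}f_l,\qquad f_l=\sum_ia_i\mathbf 1_{D_{i,l}},$$
where $D_{i,l}=\{A\in\Gamma,\ |t-i\rho Ae_1|\le2^lr_i\}$. Each $D_{i,l}$ can be cut into at most $C2^{lm}$ pieces of measure at most $|D_i|$. Thus $\|f_l\|\le CJ2^{lm}\|f\|$ for every $\rho$.

For fixed $l$ and large $\rho$, the sets $D_{1,l},\dots,D_{J,l}$ are disjoint, because $|Ae_1|$ is bounded below on $\Gamma$. Then $f_l$ is a sum of at most $C2^{lm}$ functions whose distribution functions are dominated by that of $f$, so $\|f_l\|\le C2^{lm}\|f\|$. Dominated convergence in $l$ gives
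$$\limsup_{\rho\to\infty}\|S_{\rm in}\|\le C\|f\|.\tag{18}$$

For large $\rho$, the functions $g_i=a_iw_{n_i}((t-i\rho Ae_1)/r_i,A)$ have disjoint supports, so $S_{\rm out}\ge\sum_ig_i$. By (15), the sets $\{g_i>0\}$ can be enlarged to disjoint sets $D_i'$ of measure exactly $C_0|D_i|/n_i$, with a fixed $C_0\ge2$. The mean of $g_i$ over $D_i'$ is at least $c\,a_in_i^{1/2}\ge cH$. Moreover,
$$\sum_i|D_i'|\ge H^{-2}\sum_ia_i^2|D_i|=H^{-2}.$$
Averaging over the sets $D_i'$ therefore gives $\|S_{\rm out}\|\ge cH\,\Phi(H^{-2})$. Together with (12) and (18), this proves (17).

The same argument applies to the associate norm. Let $f,g$ be nonnegative simple functions of unit $L_2$ norm. For large $H$, we obtain
$$1=H^2\,\Phi(H^{-2})\,\Phi_\times(H^{-2})\le C\|f\|\,\|g\|_\times.$$
Fixing $g$ shows that $\|f\|_{L_2}\le C\|f\|$ for all simple $f$ with support of finite measure. Fixing $f$ shows likewise that $\|g\|_{L_2}\le C\|g\|_\times$. Both inequalities extend to all measurable functions by monotone convergence. By duality, the second one gives $\|f\|\le C\|f\|_{L_2}$. The norm is thus equivalent to the $L_2$ norm.

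*Item 2.* Let $B$ be the form associated with a projector, as in (11). For $r>0$, the form
$$B_r(g,\phi)=r^{-m}B\big(g(\cdot/r,\cdot),\phi(\cdot/r,\cdot)\big)$$
also satisfies (11), and
$$|B_r(g,\phi)|\le C\,\|(1+r|t|)^{-\alpha}g\|_{L_{p'}}\,\|(1+r|t|)^{\alpha}\phi\|_{L_p}.$$
The pointwise limit of $B_{1/n}$ along a free ultrafilter on $\mathbb N$ satisfies the hypotheses of Lemma 8 for the unweighted $L_p$ norm. The proof of Item 1 then shows that $p=2$. ∎

Theorems 3, 6, and 11, Corollary 5, and Proposition 7 establish the table in Section 1.

## 5 Discussion

### 5.1 Connection with Prior Works

The earlier positive results rest on the denseness of Lizorkin functions in $L_p$ for $1<p<\infty$ (Samko, 1982) and in $C_0$ (Neumayer and Unser, 2023). They belong to the case $n_0=-1$ of Theorem 3. When $n_0\ge0$, some moment conditions survive the completion. A link between decay and finitely many moment conditions already appears in the range theorem of Madych and Solmon (1988).

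The second half of Unser's theorem involves an extension of the filtered back-projection from $\mathcal X_{\rm Rad}$ to $\mathcal X$. When $n_0\ge0$ and (4) holds, its conclusions are valid with this extension taken to be $\mathrm R^{-1}\mathrm P_{\rm Rad}$, where $\mathrm P_{\rm Rad}$ is given by (5).

Parhi and Unser (2024, Theorem 8.2 and Corollary 8.3) state, for every $k$, that $\mathrm R^*$ is invertible on the $O(m)$-invariant finite measures and on the $O(m)$-invariant part of $L_p$, $1<p<\infty$. Proposition 7 shows that this holds only for $k=d-1$. Their argument uses the inclusion of all $O(m)$-invariant Lizorkin functions in $\mathcal S_{\rm Rad}$. For large $r$, the function $\Lambda_rg$, with $g$ from Proposition 7, violates this inclusion.

The obstruction behind Proposition 7 is classical: for $k\le d-2$, the range obeys differential equations (John, 1938; Gonzalez, 1991). What Theorem 11 adds is that, for $p\ne2$, no other choice of projector can restore the decomposition. In particular, no bounded linear map assigns a representing measure to every back-projection of a finite measure.

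Several ideas in our proofs come from earlier work. Averaging a projector over a group goes back to Rudin (1962), and the use of invariant means for this purpose appears in Rosenthal (1966). The combination of a square-function estimate with a Besicovitch set is the method of Fefferman (1971) for the ball multiplier. The lines of Lemma 9 are a version of Schoenberg's construction, as analyzed by Keich (1999), and the $L_2$ estimate in its proof is due to Córdoba (1977).

### 5.2 Scope

Our criterion for (P) uses the lattice structure of the norm and its invariance under rotations. For hyperplanes and parents without these features, Theorem 6 still gives (D) under its invariance assumptions, but we do not characterize (P). For $k\le d-2$, we make no claim about complementation in non-Hilbert parents outside the two families of Theorem 11.

## Appendix A. Proof of Lemma 9

*Separation.* Let $i$ be the first index at which $\epsilon$ and $\epsilon'$ differ. For $x\ge2$,
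$$|\ell_\epsilon(x)-\ell_{\epsilon'}(x)|\ge\Big(x-\frac in\Big)\Big(2^{-i}-\sum_{j=i+1}^n2^{-j}\Big)=\Big(x-\frac in\Big)\delta\ge\delta.$$

*Area.* Let $(l-1)/n\le x\le l/n$. The terms of $\ell_\epsilon(x)$ with $i>l$ are nonpositive, and their total size is at most
$$\sum_{i>l}2^{-i}\,\frac{i-l+1}{n}\le\frac{3\cdot2^{-l}}{n}.$$
There are $2^l$ choices of $\epsilon_1,\dots,\epsilon_l$. The section of $\{u_n>0\}$ at $x$ therefore has length at most $3/n+2^{l-n}$. Integration in $x$ bounds the area by $5/n$.

*Multiplicity.* The function $u_n$ is the sum of the indicators of $2^n$ strips of area $\delta$, so $\int u_n=1$. The slopes are distinct multiples of $\delta$. Two strips whose slopes differ by $j\delta$ meet in a set of area at most $\delta/j$. Hence
$$\int u_n^2\le1+2\sum_{j=1}^{2^n-1}\frac1j\le3n.$$
Hölder's inequality gives $1=\int u_n\le(\int u_n^{1/2})^{2/3}(\int u_n^2)^{1/3}$, so $\int u_n^{1/2}\ge(3n)^{-1/2}$. ∎
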